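\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Mar}{\overline{\mathfrak M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Class of the Closure of the Maroni Divisor}
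\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the class of the Zariski closure of the Maroni divisor in the space of admissible covers, in every degree $d$ and every genus divisible by $d-1$. The coefficient of a boundary divisor is read off from its dual graph by a finite minimization, which we solve in closed form for $d\le 4$ and for large families of graphs in all degrees. We also show that for $d\ge4$ the smallest extension of the Maroni divisor constructed by van der Geer and Kouvidakis is strictly larger than the closure.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma:C\to\PP^1$ be a simply-branched cover of degree $d\ge3$ and genus $g$. The functions of trace zero form a vector bundle $F\subset\gamma_*\cO_C$ of rank $d-1$. Its splitting type stratifies the Hurwitz space $\mathcal H_{d,g}$, and for $d=3$ this goes back to Maroni \cite{Maroni}. By a theorem of Ballico \cite{Ballico} the bundle $F$ is balanced for a general cover. If
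$$
g=k(d-1),\qquad k\ge1,
$$
this says that $F\cong\cO(-k-1)^{d-1}$. The covers for which this fails form the Maroni divisor $\mathfrak M$, see \cite{CM,Patel}; it is empty if $(d,g)=(3,2)$.

One would like to know the class of its closure $\Mar$ in the space of admissible covers of Harris and Mumford \cite{HM}. After work of Stankova-Frenkel \cite{St}, Deopurkar and Patel \cite{DP} computed it for $d=3$. For higher degree there are computations on partial compactifications, see \cite{Patel,DP2}. On the whole space, van der Geer and Kouvidakis \cite{GK} constructed effective divisors $\mathfrak m_{\rm st}$ and $\mathfrak m_{\cL,N}$ containing $\Mar$ and calculated the classes of $\mathfrak m_{\rm st}$ and of many of the others. These divisors may contain boundary components, with multiplicities that were left undetermined. They asked whether the intersection $\mathfrak m_{\min}$ of all of them is $\Mar$, and checked this for $d=3$.

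In this paper we compute the class of $\Mar$ itself, for all $d$ and $k$. A general point of a boundary divisor $\Sigma$ is a cover of a union $P_1\cup P_2$ of two lines. Let $j$ of the $b=2g+2d-2$ branch points lie on $P_1$, let $m_e$ be the ramification indices over the node, and let $m$ be their least common multiple. We prove in Theorem \ref{main} that $\Sigma$ occurs in $[\Mar]$ with coefficient
$$
m\left(\frac1{12}\Big(d-\sum_e\frac1{m_e}\Big)+\frac{j(b-j)(d-2)}{8(b-1)(d-1)}+\frac{j(j-2d+2)}{8(d-1)}-\wt(\Gamma)\right).
$$
Here $\wt(\Gamma)$ is a combinatorial invariant of the dual graph $\Gamma$ of the cover. It is the minimum of a linear function over an explicit set of integer points (Definition \ref{filling}) and can be computed in polynomial time. We do not have a closed expression for every graph; the definition involves ranks of submatrices of the adjacency matrix, and these already matter for $d=4$. We do give closed expressions when the curve over $P_1$ or over $P_2$ is connected, when $j=2$, and for all boundary divisors when $d\le4$.

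The proof has three steps. We first realize $\mathfrak M$ as the zero divisor of a determinant $\theta$. Near $\Sigma$ we then write $\theta$ in terms of the Laurent expansions, at the nodes, of the functions on the components of the cover. The main difficulty is to exclude cancellation, since these spaces of functions depend on few parameters. We show that moving the branch points makes such a space transversal to any given subspace. It follows that $\theta$ vanishes to the same order as it would for arbitrary general subspaces, and that order is a matter of combinatorics.

We also answer the question of van der Geer and Kouvidakis: $\mathfrak m_{\min}\ne\Mar$ for every $d\ge4$ and every $k\ge1$ (Theorem \ref{question}). Finally, the class computation applies to the analogues of $\mathfrak M$ that they introduced in \cite{GKA} when $d-1$ does not divide $g$ (Theorem \ref{other}).

Several ideas used here come from elsewhere. The residue calculation in Section \ref{moving} is of the type familiar from Petri-type arguments such as those of Arbarello and Cornalba \cite{AC}, and is related to the use of isomonodromy in \cite{LL}. Expanding a determinant in Pl\"ucker coordinates and finding its order as the weight of a gap sequence is standard for tau functions \cite{SW}. For another divisor class found by subtracting the boundary orders of a theta function, see \cite{GZ}.

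We work over $\CC$, on stacks, and with rational divisor classes.

\section{The Maroni Divisor as a Determinant}\label{setup}

As in \cite{GK} the branch points are ordered, and $\tH$ is the normalization of the space of admissible covers. It is a smooth stack with projective coarse space \cite{ACV}. It carries a universal cover $f:\cC\to\PP$, where $\pi:\PP\to\tH$ is pulled back from the universal curve over $\overline{\mathcal M}_{0,b}$. We put $\varpi=\pi f$ and write $\Xi_1,\dots,\Xi_b$ for the branch sections.

Let $\Sigma$ be an irreducible boundary divisor. Label the two components of the base of its general cover as $P_1$ and $P_2$, in either order, and let $j$ be the number of branch points on $P_1$. The dual graph $\Gamma$ of the cover is connected and bipartite, with edge set $E$ and vertex set $V=V_1\sqcup V_2$. A vertex $v\in V_i$ stands for a smooth curve $C_v$ of genus $g_v$ and of degree $d_v$ over $P_i$. An edge $e$ stands for a node with ramification index $m_e$. We regard these numbers as part of $\Gamma$ and put $m={\rm lcm}(m_e)$. If $s$ is a suitable local equation of $\Sigma$, then the node of the base has smoothing parameter $t=s^m$, and the node $e$ has smoothing parameter $s^{m/m_e}$; see \cite[Section 4]{GK}.

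The trace splits $f_*\cO_\cC=\cO_\PP\oplus F$, with $F$ flat over $\tH$. Let $\cN=\cO(k\,\Xi_1)$. On a smooth fibre $F\otimes\cN$ has Euler characteristic zero, and it has no cohomology precisely when $F$ is balanced. Thus $R\pi_*(F\otimes\cN)$ is locally given by a square matrix. Its determinant is a section $\theta$ of the inverse of the determinant of cohomology \cite{KM}. On $\mathcal H_{d,g}$ it vanishes exactly on $\mathfrak M$. The order of $\theta$ on an arc is the length of $H^1(F\otimes\cN)$ for the family over that arc. We have to find the multiplicities of $\mathfrak M$ and of the $\Sigma$ in $\Div\theta$.

\section{Moving the Branch Points}\label{moving}

In this section $\gamma:C\to\PP^1$ is a connected cover of degree at least $2$. It is simply branched over the affine line, with coordinate $x$, and has arbitrary ramification over $\infty$. Let $u_1,u_2,\dots$ be the finite branch points and $\tilde u_i$ the ramification points above them. For use in Section \ref{othergenera} we carry along a sum $D$ of distinct points $\tilde u_i$; for the Maroni divisor $D=0$. Put $\epsilon_i=-1$ if $\tilde u_i$ occurs in $D$, and $\epsilon_i=1$ otherwise.

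We let $u=(u_i)$ vary in a small polydisc, and \emph{general} means outside a proper closed analytic subset. The resulting covers $C_u$ are identified with each other near $x=\infty$. For $\xi=\sum\xi_i\,\partial/\partial u_i$ we write $\partial_\xi$ for differentiation with $x$ held fixed.

Let $\mathcal A_u$ be the space of rational functions of trace zero on $C_u$ that are sections of $\cO(D)$ over the affine line. Let $\mathcal B_u$ be the space of rational differentials of trace zero that are sections of $\omega(-D)$ there. Near $\tilde u_i$ their elements have the form
$$
h=h^++(x-u_i)^{\epsilon_i/2}h^-,\qquad \eta=\big(\eta^++(x-u_i)^{-\epsilon_i/2}\eta^-\big)\,dx,
$$
with $h^\pm,\eta^\pm$ holomorphic in $x$. Put $\alpha_i(h)=h^-(u_i)$ and $\beta_i(\eta)=\eta^-(u_i)$, and let $(h,\eta)$ be the sum of the residues of $h\eta$ over $\infty$.

Suppose that $h$ varies with $u$; a first order variation suffices. Near $\tilde u_i$ the function $\partial_\xi h$ differs from a section of $\cO(D)$ by $-\frac12\epsilon_i\xi_i\alpha_i(h)(x-u_i)^{\epsilon_i/2-1}$. The residue theorem gives
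\begin{equation}\label{residue}
(\partial_\xi h,\eta)=\sum_i\epsilon_i\,\xi_i\,\alpha_i(h)\,\beta_i(\eta).
\end{equation}
We also see that $\partial_\xi h\in\mathcal A_u$ if all $\xi_i\alpha_i(h)$ vanish. Likewise $\partial_\xi\eta\in\mathcal B_u$ if all $\xi_i\beta_i(\eta)$ vanish.

\begin{lemma}\label{rigid}
Along an integral curve of a nowhere vanishing vector field $\xi$, no non-zero holomorphic bundle of finite-dimensional subspaces of the $\mathcal A_u$, or of the $\mathcal B_u$, is stable under $\partial_\xi$.
\end{lemma}
\begin{proof}
Otherwise, solving a linear differential equation, we find a non-zero section killed by $\partial_\xi$. In the second case we divide it by $dx$. This gives a function $h\ne0$ of trace zero whose germs over $\infty$ are constant along the curve. So its characteristic polynomial over $\CC(x)$ is constant too.

The map $\gamma$ is not a composite of two maps of degree at least $2$. Indeed, the second map would have a finite branch point, and $\gamma$ would not be simply branched there. As $h\notin\CC(x)$, it therefore generates the function field of $C_u$ over $\CC(x)$. Hence the branch locus is constant along the curve, a contradiction.
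\end{proof}

Let $Q_e$ be the points over $\infty$, with ramification indices $m_e$, and fix a root $x^{1/m_e}$ at each. The expansions of a function at these points can be written together as $\sum_{\ell\in\QQ} h_\ell x^\ell$, where $h_\ell$ has one coordinate $h_{\ell,e}$ for each $e$ with $m_e\ell\in\ZZ$. We call $\ell$ the \emph{level}. The trace vanishes if and only if $\sum_em_eh_{\ell,e}=0$ for all integers $\ell$.

Take large integers $\Lambda,\Lambda'$. Let $J$ be the space of expressions of trace zero with levels in $[-\Lambda,\Lambda']$. Let $U_u\subset\mathcal A_u$ consist of the functions without terms of level $>\Lambda'$. Truncation embeds $U_u$ in $J$, and by Riemann--Roch
\begin{equation}\label{dimU}
\dim U_u=\Lambda'(\deg\gamma-1)-g(C)+\deg D.
\end{equation}

\begin{proposition}\label{transversal}
Let $Y\subset J$ be any subspace. For general $u$ we have $U_u\cap Y=0$ or $U_u+Y=J$.
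\end{proposition}
\begin{proof}
Let $U'_u\subset\mathcal B_u$ consist of the $\eta$ with a pole of order at most $m_e\Lambda+1$ at each $Q_e$. For these, $(h,\eta)$ depends only on the terms of $h$ of level $\ge-\Lambda$. Apply Serre duality to the inclusion
$$
\cO\big(D-\Lambda\gamma^*\infty-\textstyle\sum Q_e\big)\subset\cO(D+\Lambda'\gamma^*\infty)
$$
and take the parts of trace zero. This shows that every linear form on $J$ that kills $U_u$ equals $(\,\cdot\,,\eta)$ for some $\eta\in U'_u$.

If the proposition fails, then $U_u\cap Y$ and $U'_u\cap Y^\perp$ form non-zero vector bundles over some smaller polydisc. Let $h$ and $\eta$ be local sections of these, and let $\xi=\partial/\partial u_1$. Since $Y$ does not depend on $u$, the truncation of $\partial_\xi h$ lies in $Y$. So \eqref{residue} gives $\alpha_1(h)\beta_1(\eta)=0$. Therefore $\alpha_1$ vanishes identically on the first bundle, or $\beta_1$ on the second. That bundle is then stable under $\partial_\xi$, against Lemma \ref{rigid}.
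\end{proof}

Now let $\gamma$ have degree $d$ and genus $g=k(d-1)+\deg D$, and be unbranched over $\infty$. Let $F$ be the trace zero part of $\gamma_*\cO(D)$. Then $H^0(F(k))\subset\mathcal A_u$ consists of the functions with poles of order at most $k$ over $\infty$. The space $H^1(F(k))^\vee\subset\mathcal B_u$ consists of the differentials vanishing to order $k$ there. The two have the same dimension, and we have a determinant $\theta(u)$ as in Section \ref{setup}.

\begin{proposition}\label{reduced}
The function $\theta$ is not identically zero, and its divisor is reduced.
\end{proposition}
\begin{proof}
For the first claim apply Proposition \ref{transversal} to the space $Y$ of expressions with levels $\le k$. By \eqref{dimU} its codimension is $\dim U_u$.

Let $Z$ be a small connected smooth open piece of a component of $\{\theta=0\}$, on which the $H^0(F(k))$ form a vector bundle. Suppose that two of the $\alpha_i$ vanish identically on this bundle. After shrinking $Z$, some nowhere vanishing combination $\xi$ of the two corresponding $\partial/\partial u_i$ is tangent to $Z$. Then $\partial_\xi$ preserves the bundle, against Lemma \ref{rigid}. So at a general point of $Z$ there is an $h\in H^0(F(k))$ with $\alpha_i(h)\ne0$ for at least $b-1$ indices.

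If $\beta_i(\eta)=0$, then $\eta$ vanishes at $\tilde u_i$. Since $b-1>2g-2$, the map
$$
\eta\longmapsto\sum_i\epsilon_i\alpha_i(h)\beta_i(\eta)\,du_i
$$
is injective on $H^1(F(k))^\vee$. By \eqref{residue} its image annihilates every direction in which $h$ extends to first order as a section of $F(k)$. These include the directions tangent to $Z$, so $h^1(F(k))=1$. The cohomology is thus locally computed by the $1\times1$ matrix $\theta$. If $d\theta$ vanished at our point, then $h$ would extend in every direction, and the map above would be zero.
\end{proof}

\section{The Weight of a Dual Graph}\label{weight}

We return to the graph $\Gamma$ of a boundary divisor. For a level $\ell\in\frac1m\ZZ$ put
$$
E_\ell=\{e\in E: m_e\ell\in\ZZ\},\qquad W_\ell=\CC^{E_\ell}.
$$
Let $W_{v,\ell}\subset W_\ell$ consist of the vectors $(c_e)$ that are supported on the edges at $v$ and, if $\ell\in\ZZ$, have trace $\sum m_ec_e=0$. Let $1_v\in\CC^E$ be the indicator vector of the edges at $v$. For $\ell\notin\ZZ$ put $K_\ell=0$. For $\ell\in\ZZ$ let $K_\ell$ be spanned by the $1_v$ with
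$$
v\in V_2\ \text{ if }\ell<0,\qquad v\in V\ \text{ if }0\le\ell\le k,\qquad v\in V_1\ \text{ if }\ell>k.
$$
Let $X_{v,\ell}$ be the image of $W_{v,\ell}$ in $X_\ell=W_\ell/K_\ell$, and for $S\subset V$ put
$$
\rho_\ell(S)=\dim\sum_{v\in S}X_{v,\ell}.
$$
We have $\rho_\ell(V)=\dim X_\ell$. Moreover $X_\ell\cong\bigoplus_{v\in V_1}W_{v,\ell}$ for $\ell>k$, and $X_\ell\cong\bigoplus_{v\in V_2}W_{v,\ell}$ for $\ell<0$.

The numbers $\rho_\ell(S)$ can be read off from the graph. Let $E(S)$ be the set of edges with an end in $S$. Let $M$ be the $V_1\times V_2$ matrix whose entry $M_{vw}$ is the sum of the $m_e$ over the edges from $v$ to $w$.

\begin{lemma}\label{ranks}
If $\ell\notin\ZZ$, then $\rho_\ell(S)=|E(S)\cap E_\ell|$. If $\ell\in\{0,\dots,k\}$, then $\rho_\ell(S)=b_1(\Gamma)-b_1(\Gamma-S)$, with $b_1$ the first Betti number. If $\ell>k$ is an integer, then
$$
\rho_\ell(S)=|E(S)|-|S\cap V_1|-|S'|-|S''|+\rk M_{S'\times S''}.
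$$
Here $S'$ is the set of vertices in $V_1\setminus S$ with all neighbours in $S$, and $S''$ is the set of vertices in $V_2\cap S$ with no neighbour in $S$. For integers $\ell<0$ interchange $V_1$ and $V_2$.
\end{lemma}
\begin{proof}
The first case is clear. In the others we compute the annihilator of $K_\ell+\sum_{v\in S}W_{v,\ell}$, using that $W_{v,\ell}$ and $1_v$ span all vectors supported at $v$. For $0\le\ell\le k$ it is the cycle space of $\Gamma-S$, with edges oriented from $V_1$ to $V_2$.

For $\ell>k$ it consists of the $(c_e)$ that vanish at the vertices of $S\cap V_1$, have the form $c_e=m_ec_w$ at each $w\in S\cap V_2$, and have sum zero at each $v\in V_1\setminus S$. This forces $c_w=0$ unless $w\in S''$, which leaves $|E|-|E(S)|+|S''|$ unknowns. Each equation with $v\notin S'$ contains an unknown that occurs in no other. The equations with $v\in S'$ have matrix $M_{S'\times S''}$. Subtracting the resulting dimension from $\dim X_\ell=|E|-|V_1|$ gives the formula.
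\end{proof}

For an integer $\Lambda\ge0$ let $I_\Lambda$ be the set of levels in $[-\Lambda,\Lambda+k]$, and put
$$
n_\Lambda(v)=(\Lambda+k)(d_v-1)-g_v.
$$
We extend functions on $V$ additively to subsets. From $\sum g_v+|E|-|V|+1=k(d-1)$ we get
\begin{equation}\label{count}
n_\Lambda(V)=(2\Lambda+k)d+|E|-\Lambda|V|-(k+1)(|V|-1)=\sum_{\ell\in I_\Lambda}\dim X_\ell.
\end{equation}

\begin{definition}\label{filling}
A \emph{filling} of $\Gamma$ is a family $a$ of functions $a_\ell:V\to\ZZ_{\ge0}$, one for each level, such that
\begin{enumerate}
\item[(F1)] $a_\ell(S)\le\rho_\ell(S)$ for all $S\subset V$, with equality for $S=V$;
\item[(F2)] $a_\ell(V_2)=0$ for $\ell\gg0$ and $a_\ell(V_1)=0$ for $\ell\ll0$;
\item[(F3)] $\sum_{\ell\in I_\Lambda}a_\ell(v)=n_\Lambda(v)$ for all $v$ and all large $\Lambda$.
\end{enumerate}
Its cost, and the \emph{weight} of $\Gamma$, are
$$
\cost(a)=\sum_{\ell>0}\ell\,a_\ell(V_2)+\sum_{\ell<0}|\ell|\,a_\ell(V_1),\qquad
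\wt(\Gamma)=(|V_2|-1)\binom{k+1}2+\min_a\cost(a).
$$
\end{definition}

We shall see in the next section that fillings exist. Call $a$ a \emph{$\Lambda$-filling} if the vanishing in (F2) holds outside $I_\Lambda$. At such levels (F1) forces $a_\ell(v)=\dim W_{v,\ell}$ on the other side of the graph, and these dimensions add up to $d_v-1$ over a half-open interval of length $1$. So a $\Lambda$-filling is the same as a family indexed by $I_\Lambda$ that satisfies (F1), and (F3) for this one $\Lambda$. By \eqref{count} any one of the equations (F3) follows from the others.

We use Rado's theorem \cite{Rado} in the following form. Given subsets $B_v$ of a vector space and integers $a(v)\ge0$, one can choose $a(v)$ vectors from each $B_v$, all together independent, if and only if $a(S)\le\dim{\rm span}\bigcup_{v\in S}B_v$ for all $S$. Thus (F1) says that $X_\ell$ is a direct sum of subspaces of the $X_{v,\ell}$ of dimensions $a_\ell(v)$.

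\begin{remark}
The minimization is a finite problem. By Rado's theorem a $\Lambda$-filling exists if and only if $n_\Lambda\ge0$ and $\sum_{\ell\in I_\Lambda}\rho_\ell(S)-n_\Lambda(S)\ge0$ for all $S$. This difference is an affine function of $\Lambda$ with integral slope. It is at least $-2g$ at $\Lambda=0$ and is non-negative for large $\Lambda$. Hence a $2g$-filling exists, and it costs at most $d(2g+k+1)^2\le9dg^2$. A cheapest filling is therefore a $9dg^2$-filling. Finding one is a weighted intersection problem for a linear matroid and a partition matroid, which Edmonds' algorithm \cite{Edmonds} solves in time polynomial in $g$.
\end{remark}

\section{The Order of Vanishing along the Boundary}\label{order}

Choose coordinates $x$ on $P_1$ and $y$ on $P_2$ that are infinite at the node. Over $\oo=\CC[[s]]$ we smooth the node by
$$
x^{-1}y^{-1}=t=s^m,
$$
keeping the $x$- and $y$-coordinates $u=(u_i)$ of the branch points constant. This lifts to an arc in $\tH$ transversal to $\Sigma$. As $u$ varies in a polydisc, the closed points of these arcs fill an open subset of $\Sigma$. We choose the roots of $x$ and $y$ so that the node $e$ has equation $x^{-1/m_e}y^{-1/m_e}=s^{m/m_e}$, and we write $t^\ell=s^{m\ell}$.

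Let $\cN_a$ be the line bundle on $\PP_\oo$ of degrees $a$ on $P_1$ and $k-a$ on $P_2$. Let $\nu_a$ be the length of $H^1(F\otimes\cN_a)$ for general $u$; it is finite by Proposition \ref{reduced}. The order of $\theta$ along $\Sigma$ is $\nu_0$ or $\nu_k$, according as $\Xi_1$ meets $P_2$ or $P_1$. We now compute $\nu_0$. We take $\cN_0=\cO(k\cdot\{y=0\})$. Since $H^1(\cN_0)=0$, the number $\nu_0$ is also the length of $H^1(f^*\cN_0)$.

Consider a section of $f^*\cN_0$ on $C_v$ minus its nodes. We expand it as $\sum h_\ell x^\ell$ if $v\in V_1$, and as $\sum h_\ell y^{-\ell}$ if $v\in V_2$, with $h_\ell\in W_\ell$. Fix a large $\Lambda$ with $m\Lambda>\nu_0$. Let $H_v$ be the space of sections without terms of level $>\Lambda+k$ if $v\in V_1$, and without terms of level $<-\Lambda$ if $v\in V_2$. Put $\ell_\pm=\max(\pm\ell,0)$ and define
$$
T:\bigoplus_vH_v\otimes\oo\longrightarrow\bigoplus_{\ell\in I_\Lambda}W_\ell\otimes\oo,\qquad
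T(h)_\ell=\begin{cases}t^{\ell_-}h_\ell& v\in V_1,\\ -t^{\ell_+}h_\ell& v\in V_2.\end{cases}
$$

\begin{lemma}\label{sewing}
For general $u$ the cokernel of $T$ has length $\nu_0$.
\end{lemma}
\begin{proof}
We work over $\bar\oo=\oo/t^\Lambda$. The complement of the nodes in $\cC_{\bar\oo}$ is affine, and it is a constant family because the branch points are constant. By the local cohomology sequence, $H^1(f^*\cN_0)\otimes\bar\oo$ is the cokernel of the map from the sections over this open set to
$$
\bigoplus_e\Big(\bar\oo((x^{-1/m_e}))\oplus\bar\oo((y^{-1/m_e}))\Big)\Big/\widehat\cO_e.
$$
The completed local ring $\widehat\cO_e$ is topologically spanned by the pairs $(t^{\ell_+}x^\ell,\,t^{\ell_-}y^{-\ell})$ with $m_e\ell\in\ZZ$. So the formula for $T$, taken at all levels, identifies this quotient with $\bigoplus_\ell W_\ell\otimes\bar\oo$.

Since $t^\Lambda=0$, the spaces $H_v$ map to the levels in $I_\Lambda$. By Riemann--Roch, for $\Lambda$ large, the sections modulo the $H_v$ map isomorphically onto the sum of the remaining levels. Hence $({\rm coker}\,T)\otimes\bar\oo\cong H^1(f^*\cN_0)\otimes\bar\oo$. The right hand side has length $\nu_0<m\Lambda$, and so ${\rm coker}\,T$ has that length too.
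\end{proof}

The trace splits $H_v$ into a part $U_v$ of trace zero and a part pulled back from the base. The latter has as a basis the $x^\ell1_v$ with $0\le\ell\le\Lambda+k$ if $v\in V_1$, and the $y^{-\ell}1_v$ with $-\Lambda\le\ell\le k$ if $v\in V_2$; here $\ell\in\ZZ$. These vectors are mapped into $\bigoplus K_\ell\otimes\oo$, and onto the summands with $\ell<0$ or $\ell>k$. As $\Gamma$ is connected, the only relation among the $1_v$ is $\sum_{V_1}1_v=\sum_{V_2}1_v$. So at a level $\ell\in\{0,\dots,k\}$ their image has colength $m\ell(|V_2|-1)$.

By \eqref{dimU}, $U_v$ is a subspace of dimension $n_\Lambda(v)$ of $J_v=\bigoplus_{\ell\in I_\Lambda}W_{v,\ell}$. For $v\in V_2$ one first multiplies by $y^k$, which replaces $\ell$ by $k-\ell$. The formula for $T$ defines a map
$$
\overline T:\bigoplus_vJ_v\otimes\oo\longrightarrow\bigoplus_{\ell\in I_\Lambda}X_\ell\otimes\oo
$$
that does not depend on $u$. For subspaces $A_v\subset J_v$ of dimension $n_\Lambda(v)$, the restriction of $\overline T$ to $\bigoplus A_v\otimes\oo$ is a square matrix by \eqref{count}. Let $o(A)\le\infty$ be the order in $s$ of its determinant. For general $u$ the restriction to $\bigoplus U_v\otimes\oo$ has a cokernel of finite length, hence is injective. The snake lemma then gives
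\begin{equation}\label{nu0}
\nu_0=m(|V_2|-1)\binom{k+1}2+o(U).
\end{equation}

\begin{lemma}\label{generic}
For general $u$ we have $o(U)=\min_Ao(A)$.
\end{lemma}
\begin{proof}
Start with an $A$ that attains the minimum, which is finite. Fix a vertex $v$ with $d_v\ge2$; for the other vertices $J_v=0$. Keep $A_w$ fixed for all $w\ne v$. As a function of a basis of $A_v$, our determinant is then a decomposable alternating form on $J_v$ with coefficients in $\CC((s))$. Indeed, it is the determinant of the map to the quotient by the image of the other $A_w$.

The leading coefficient of this form in $s$ still satisfies the Pl\"ucker relations, so it is decomposable over $\CC$. It is therefore non-zero exactly on the complements of a certain subspace $Y\subset J_v$ of codimension $n_\Lambda(v)$. By Proposition \ref{transversal} we can place the branch points of $C_v$ so that $U_v$ is such a complement. Replacing $A_v$ by $U_v$ then does not increase $o(A)$.

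The branch points of different components move independently, so we can do this for each vertex in turn. Thus the minimum is attained for some $u$, and hence for general $u$.
\end{proof}

\begin{theorem}\label{vanishing}
We have $\nu_0=m\wt(\Gamma)$.
\end{theorem}
\begin{proof}
Choose bases of all the $W_{v,\ell}$. By multilinearity the minimum of $o(A)$ is attained on subspaces spanned by basis vectors. These are graded, say $A_v=\bigoplus_\ell A_{v,\ell}$ with $\dim A_{v,\ell}=a_\ell(v)$. For graded subspaces $\overline T$ is block diagonal. Its determinant is non-zero if and only if $\bigoplus_vA_{v,\ell}\to X_\ell$ is bijective for every $\ell$, and then it is a constant times $t^{\cost(a)}$.

By Rado's theorem the families $a$ that arise in this way are exactly the $\Lambda$-fillings. So by \eqref{nu0} and Lemma \ref{generic} the number $\nu_0/m-(|V_2|-1)\binom{k+1}2$ is the least cost of a $\Lambda$-filling. This holds for every large $\Lambda$, and the theorem follows.
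\end{proof}

\begin{lemma}\label{shift}
We have $\nu_a-\nu_{a-1}=m\big((d-1)a-j/2\big)$.
\end{lemma}
\begin{proof}
The divisor $Z=mP_1$ on $\PP_\oo$ is Cartier, and $\cN_{a-1}=\cN_a(Z)$. Hence $\nu_a-\nu_{a-1}=\chi(F\otimes\cN_{a-1}|_Z)$. We have $Z^2=Z\cdot\omega_\pi=-m$, so Riemann--Roch gives $\chi(\cN_{a-1}|_Z)=ma$. The sheaf $\omega_\varpi$ is $f^*\omega_\pi$ twisted by the ramification sections, so in the same way $\chi(f^*\cN_{a-1}|_{f^*Z})=dma-mj/2$. Now subtract.
\end{proof}

\section{The Class of the Closure of the Maroni Divisor}\label{class}

It remains to compute the class of $\Div\theta$. Put $r=d-1$ and $\Xi=\sum\Xi_i$, and write $\langle A,B\rangle=\pi_*(A\cdot B)$ for divisor classes on $\PP$. Let $\lambda$ be the Hodge class. Riemann--Roch for the two families of nodal curves gives
$$
c_1(R\varpi_*f^*\cN)=\lambda+\tfrac d2\langle\cN,\cN-\omega_\pi\rangle-\tfrac12\langle\cN,\Xi\rangle,\qquad
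c_1(R\pi_*\cN)=\tfrac12\langle\cN,\cN-\omega_\pi\rangle.
$$
The class $H=\frac12(\omega_\pi+\Xi/r)$ has degree $k$ on the fibres. Subtracting the first formula from the second, we get
\begin{equation}\label{GRR}
[\Div\theta]=-\lambda-\tfrac r2\langle\cN-H,\cN-H\rangle+\tfrac r2\langle H,H\rangle.
\end{equation}

We use the standard relations on $\overline{\mathcal M}_{0,b}$, pulled back to $\tH$:
$$
\langle\omega_\pi,\omega_\pi\rangle=-\sum_\Sigma m\,\Sigma,\qquad
\langle\omega_\pi,\Xi\rangle=-\langle\Xi,\Xi\rangle=\sum_\Sigma m\,\frac{j(b-j)}{b-1}\,\Sigma.
$$
A class $A$ of degree zero on the fibres of the universal curve over $\overline{\mathcal M}_{0,b}$ is vertical, and therefore $\langle A,A\rangle=-\sum m(\deg_{P_1}A)^2\,\Sigma$. Finally, by \cite{KKZ} and \cite{GKH},
$$
\lambda=\sum_\Sigma m\left(\frac{j(b-j)}{8(b-1)}-\frac1{12}\Big(d-\sum_e\frac1{m_e}\Big)\right)\Sigma.
$$

\begin{theorem}\label{main}
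Let $d\ge3$ and $g=k(d-1)$ with $k\ge1$. The class of the Zariski closure of the Maroni divisor in $\tH$ is $\sum_\Sigma\sigma_\Sigma\,\Sigma$, the sum running over the irreducible boundary divisors, where
$$
\sigma_\Sigma=m\left(\frac1{12}\Big(d-\sum_e\frac1{m_e}\Big)+\frac{j(b-j)(d-2)}{8(b-1)(d-1)}+\frac{j(j-2d+2)}{8(d-1)}-\wt(\Gamma)\right).
$$
The value of $\sigma_\Sigma$ is the same for both labellings of $P_1$ and $P_2$.
\end{theorem}
\begin{proof}
For each $\Sigma$ let $a\in\{0,k\}$ be the degree of $\cN$ on $P_1$. By Proposition \ref{reduced} we have $\Div\theta=\Mar+\sum\nu_a\Sigma$. The degree of $H$ on $P_1$ is $(j-r)/2r$. So \eqref{GRR} expresses $[\Mar]$ as a sum of boundary divisors in which $\Sigma$ has coefficient
$$
m\left(\frac1{12}\Big(d-\sum_e\frac1{m_e}\Big)+\frac{j(b-j)}{b-1}\cdot\frac{r-1}{8r}-\frac r8\right)+\left[\frac{mr}2\Big(a-\frac{j-r}{2r}\Big)^2-\nu_a\right].
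$$
This number does not depend on the labelling. By Lemma \ref{shift} the term in square brackets is the same for all $a\in\ZZ$. We evaluate it at $a=0$ by Theorem \ref{vanishing}.
\end{proof}

\section{Special Cases}\label{special}

We now evaluate the weight for three kinds of graphs. In the first, all components over $P_2$ except one have degree $1$.

\begin{proposition}\label{star}
Suppose that $V_2$ consists of a vertex $w$ and $\tau\ge0$ further vertices, all with $d_v=1$. Let $\tau_v$ of the latter be adjacent to $v\in V_1$, and suppose that $\tau_{v_0}=0$ for some $v_0\in V_1$.

Let $\mathcal S_v$ be the multiset of the numbers $i/m_e$, with $i\in\ZZ$ and $e$ an edge from $v$ to $w$, from which we delete one copy of each integer if $\tau_v=0$, and one copy of each of $0,\dots,k$ if $\tau_v>0$. Put $c_v=g_v-k\tau_v$. If $c_v\ge0$, let $\phi_v$ be the sum of the $c_v$ smallest positive elements of $\mathcal S_v$. If $c_v<0$, let $-\phi_v$ be the sum of the $|c_v|$ largest non-positive elements. Then
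$$
\wt(\Gamma)=\tau\binom{k+1}2+\sum_{v\in V_1}\phi_v.
$$
\end{proposition}
\begin{proof}
Let $\mu_{v,\ell}$ be the multiplicity of $\ell$ in $\mathcal S_v$. Below $v$ runs over $V_1$. We claim:
\begin{enumerate}
\item[(a)] if $\ell\le0$, then $X_{w,\ell}=X_\ell$ and the $X_{v,\ell}$ are independent, of dimensions $\mu_{v,\ell}$;
\item[(b)] if $\ell>0$, then $X_\ell=\bigoplus_v X_{v,\ell}$, and $X_{w,\ell}$ is a direct sum of subspaces of the $X_{v,\ell}$ of dimensions $\mu_{v,\ell}$.
\end{enumerate}
This is clear for $\ell\notin\ZZ$. Let $E_{vw}$ be the set of edges from $v$ to $w$. For an integer $\ell\le k$, the space $X_\ell$ is the quotient of $\bigoplus_v\CC^{E_{vw}}$ by $1_w$ if $\ell<0$, and by the constant vectors of all summands if $\ell\ge0$. The projection of $W_{v,\ell}$ to $\CC^{E_{vw}}$ is onto if $\tau_v>0$, and is the trace zero part if $\tau_v=0$. Because of $v_0$, the sum of these projections does not contain $1_w$. This proves the claim for $\ell\le k$. For $\ell>k$ the vector $1_{v_0}\in K_\ell$ is supported at $w$ and has non-zero trace. So $X_{w,\ell}$ is the image of all of $\bigoplus_v\CC^{E_{vw}}$, which gives (b).

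Put $z_\ell(v)=a_\ell(v)$ for $\ell\le0$ and $z_\ell(v)=\dim X_{v,\ell}-a_\ell(v)$ for $\ell>0$. By the claim, (F1) amounts to $0\le z_\ell(v)\le\mu_{v,\ell}$, with $a_\ell(w)$ determined by the rest. For $\ell>0$ the dimension of $X_{v,\ell}$ is that of $W_{v,\ell}$, except at $\ell=1,\dots,k$, where it is smaller by $\tau_v$. So (F3) reads $\sum_{\ell>0}z_\ell(v)-\sum_{\ell\le0}z_\ell(v)=c_v$. The cost is $\sum_{v,\ell}|\ell|z_\ell(v)$, and we minimize it for each $v$ separately.
\end{proof}

\begin{corollary}\label{connected}
If the curve over $P_2$ is connected, then $\wt(\Gamma)=\sum_{v\in V_1}\phi_v$. Here $\phi_v$ is the sum of the first $g_v$ terms of the increasing list of the numbers $i/m_e$, with $i\ge1$ and $e$ an edge at $v$, after one copy of each integer has been deleted.
\end{corollary}

\begin{proposition}\label{bridge}
Suppose that $V_2=\{w_1,w_2\}$, and that $V_1$ consists of vertices with $d_v=1$ and one vertex $v_0$ with $d_{v_0}=2$ that is joined to both $w_i$. Put $c_i=g_{w_i}-k(d_{w_i}-1)$, $p=\sum\max(c_i,0)$ and $q=\sum\max(-c_i,0)$. Then
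$$
\wt(\Gamma)=\binom{p+1}2+\binom{k+q+1}2.
$$
\end{proposition}
\begin{proof}
All $m_e$ are $1$ and $\Gamma$ is a tree, so $X_\ell=0$ for $0\le\ell\le k$. If $d_{w_i}=1$, then $c_i=0$ and $w_i$ plays no role. For $\ell>k$ the space $X_\ell$ is a line, equal to $X_{v_0,\ell}$ and to $X_{w_i,\ell}$ whenever $d_{w_i}\ge2$. For $\ell<0$ the space $X_{v_0,\ell}$ is a line with non-zero projection to each non-zero summand of $X_\ell=X_{w_1,\ell}\oplus X_{w_2,\ell}$.

Thus at each level $\ell<0$ at most one unit passes from some $w_i$ to $v_0$, and at each level $\ell>k$ at most one unit passes from $v_0$ to some $w_i$. By (F3), $w_i$ loses $c_i$ more units than it gains. The cheapest filling uses the levels $-1,\dots,-p$ and $k+1,\dots,k+q$.
\end{proof}

\begin{proposition}\label{cycle}
Suppose that $d=4$ and that $\Gamma$ is a cycle of length $4$. Put $c_i=\sum_{v\in V_i}(g_v-k)$ and $c_i^+=\sum_{v\in V_i}\max(g_v-k,0)$, and let
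$$
p=\max(c_1^+,\,c_2^++c_1),\qquad q=\max(c_2^+,\,c_1^++c_2).
$$
Then
$$
\wt(\Gamma)=\binom{k+p+1}2+\binom{q+1}2+\binom{q-p-c_2}2.
$$
\end{proposition}
\begin{proof}
We have $c_1+c_2=-k-1$. At each of the levels $0,\dots,k$ there is one unit, which any vertex may gain. For $\ell>k$ Lemma \ref{ranks} gives $\rho_\ell(V_2)=\rk M=1$, while all other pairs of vertices have rank $2$. So at such a level at most one unit passes from $V_1$ to $V_2$, between any two vertices we like. The levels $\ell<0$ are symmetric. By (F3), each $v$ loses $g_v-k$ more units than it gains.

Suppose that $p'$ levels $>k$ and $q'$ levels $<0$ are used. Then $V_2$ gains $q'-p'-c_2$ of the units at levels $0,\dots,k$. Such a filling exists if and only if
$$
p'\ge c_1^+,\qquad q'\ge c_2^+,\qquad 0\le q'-p'-c_2\le k+1.
$$
The cheapest one yields the stated expression with $p',q'$ in place of $p,q$. On this region the expression increases with $p'$ and with $q'$, and $(p,q)$ is the least element of the region.
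\end{proof}

These propositions cover every boundary divisor for $d\le4$. Indeed, by Corollary \ref{connected} we may assume that $V_1$ and $V_2$ both have at least two vertices. Then the degrees $d_v$ on each side are $(2,1)$, $(3,1)$, $(2,1,1)$ or $(2,2)$. If both sides have a vertex with $d_v=1$, or one side is $(3,1)$, Proposition \ref{star} applies. For $(2,1,1)$ against $(2,2)$ we use Proposition \ref{bridge}, and for $(2,2)$ on both sides Proposition \ref{cycle}.

\section{The Question of van der Geer and Kouvidakis}

We recall the divisors $\mathfrak m_{\cL,N}$ of \cite[Definition 7.2]{GK}. Let $\widetilde\PP\to\PP$ be the minimal resolution, and let $\tilde f:\widetilde Y\to\widetilde\PP$ be the resolved pullback of the cover. One takes the line bundle $\cL$ of an effective divisor on $\widetilde Y$ supported over the boundary. One then twists the dual of $\tilde f_*\cL/\cO$ by a line bundle, depending on $N$, to obtain a sheaf $\mathcal V$ that is trivial on the generic fibre. Near the fibre over a general point of $\Sigma$, this sheaf is locally free.

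The fibre is a reduced chain $R_0,\dots,R_m$, and near it the degeneracy divisor of $\pi^*\pi_*\mathcal V\to\mathcal V$ has the form $Q=\sum q_iR_i$ with $q_i\ge0$. The divisor called $A$ in \cite{GK} differs from $Q$ by a multiple of the fibre. In their notation we therefore have $Q+(-A)_{\rm sh}=(\min q_i)\sum R_i$. Thus the multiplicity of $\Sigma$ in $\mathfrak m_{\cL,N}$ is
\begin{equation}\label{mult}
\min_iq_i+{\rm length}\,R^1\pi_*\mathcal V.
\end{equation}
Question 12.1 of \cite{GK} asks whether $\mathfrak m_{\min}=\bigcap_{\cL,N}\mathfrak m_{\cL,N}$ equals $\Mar$.

\begin{proposition}\label{obstruction}
Suppose that $V_2=\{w\}$ and that at least two vertices of $V_1$ have positive genus. Then $\Sigma$ is contained in every $\mathfrak m_{\cL,N}$.
\end{proposition}
\begin{proof}
Suppose that \eqref{mult} vanishes, and restrict to a small general disc transversal to $\Sigma$, with coordinate $s$. Choose a section $\sigma$ through a general point of an $R_i$ with $q_i=0$. Then $\pi_*\mathcal V\to\sigma^*\mathcal V$ is bijective, so $R\pi_*\mathcal V(-\sigma)=0$. By duality $\widetilde G=\mathcal V^\vee\otimes\omega_\pi(\sigma)$ has no cohomology either.

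Let $G$ be the reflexive sheaf on $\PP$ that agrees with $\widetilde G$ away from the node. It contains the direct image of $\widetilde G$ with finite colength, so $R^1\pi_*G=0$. The sheaf $\pi_*G$ is torsion free and generically zero, hence zero. It follows that $H^0(G/sG)=0$.

Over the punctured disc $G=F\otimes\cN_0$. Along $P_1$ and $P_2$ it is described by integers $z_v$: it consists of the classes, modulo functions on the base, of the functions with order at least $-z_v$ along each $C_v$. After multiplying by a power of $s$ we may assume that $z_w=0$. Choose $v_0\in V_1$ with $z_{v_0}$ minimal, and then $v\in V_1\setminus\{v_0\}$ with $g_v>0$.

Over a small neighbourhood of $P_1$ the surface $\cC$ is a disjoint union of surfaces $\cC_{v'}$, one for each $v'\in V_1$. There
$$
f_*\cO_\cC/\cO=(f_*\cO_{\cC_{v_0}}/\cO)\oplus\bigoplus_{v'\ne v_0}f_*\cO_{\cC_{v'}},
$$
where the first summand is embedded as the functions of trace zero. The conditions that define $G$ along $P_2$ respect this decomposition, and so do those along $P_1$, by the choice of $v_0$. So on this neighbourhood $G$ has a direct summand $G_v$, consisting of the functions on $\cC_v$ that have order at least $-z_v$ along $C_v$ and are regular elsewhere.

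If $z_v<0$, then $s^{-z_v}$ is a section of $G_v$ that is non-zero modulo $sG_v$, but lies in $sG_v$ away from $P_1$. It extends by zero to a non-zero global section of $G/sG$, which is impossible.

If $z_v\ge0$, we project to $G_v$, multiply by $s^{z_v}$ and restrict to $C_v$. This gives a map $G\to f_*\cO_{C_v}$ with cokernel of finite length. So $R^1\pi_*G$ surjects onto $H^1(\cO_{C_v})\ne0$, which is impossible too.
\end{proof}

\begin{theorem}\label{question}
For all $d\ge4$ and $k\ge1$, the difference $\mathfrak m_{\min}-\Mar$ is a non-zero effective divisor. In particular the two classes are different.
\end{theorem}
\begin{proof}
We have $g\ge3$. Over $P_1$ take two elliptic curves, of degrees $2$ and $d-2$, both totally ramified over the node. Over $P_2$ take a connected curve of genus $g-2$ with ramification $(2,d-2)$ over the node. Such covers exist with all other branching simple, and they define a boundary divisor to which Proposition \ref{obstruction} applies. A non-zero effective divisor on a projective variety has non-zero class.
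\end{proof}

\section{Other Genera}\label{othergenera}

Now let $g\ge1$ be arbitrary. Choose a sum $\cD$ of at most $d-2$ distinct ramification sections, of relative degree $g-k(d-1)$ with $k\ge0$. Following \cite{GKA}, let $\mathfrak d_\cD\subset\mathcal H_{d,g}$ be the reduced locus where $f_*\cO(\cD)/\cO$ is not balanced. In \cite{GKA} classes of effective extensions of this divisor are calculated, and the question of its closure is raised.

For a boundary divisor, let $\widehat\Gamma$ be $\Gamma$ with each $g_v$ replaced by $g_v-\deg(\cD|_{C_v})$. Definition \ref{filling} makes sense for it. Put $\hat\jmath=j-2\sum_{v\in V_1}\deg(\cD|_{C_v})$.

\begin{theorem}\label{other}
The class of the Zariski closure of $\mathfrak d_\cD$ in $\tH$ is
$$
\sum_\Sigma m\left(\frac1{12}\Big(d-\sum_e\frac1{m_e}\Big)+\frac{j(b-j)(d-2)}{8(b-1)(d-1)}+\frac{\hat\jmath(\hat\jmath-2d+2)}{8(d-1)}-\wt(\widehat\Gamma)\right)\Sigma.
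$$
\end{theorem}
\begin{proof}
The trace still splits $f_*\cO(\cD)=\cO\oplus F$, and Section \ref{moving} was written in this generality. Since $\cD$ avoids the nodes, it enters Section \ref{order} in only two places. The dimensions \eqref{dimU} become those for $\widehat\Gamma$, so that $\nu_0=m\wt(\widehat\Gamma)$. In Lemma \ref{shift} the second Euler characteristic increases by $\cD\cdot f^*Z$, which replaces $j$ by $\hat\jmath$.

In Section \ref{class} we replace $f^*\cN$ by $f^*\cN(\cD)$ and $H$ by $\widehat H=H-f_*\cD/r$. The class $\widehat H$ has degree $k$ on the fibres and degree $(\hat\jmath-r)/2r$ on $P_1$. Put $\psi_\cD=\langle\omega_\pi,f_*\cD\rangle$. The ramification sections are disjoint, so $\varpi_*(\cD\cdot(\cD-\omega_\varpi))=-\psi_\cD$, and Riemann--Roch gives
$$
[\Div\theta]=-\lambda-\tfrac r2\langle\cN-\widehat H,\cN-\widehat H\rangle+\tfrac r2\langle\widehat H,\widehat H\rangle+\tfrac12\psi_\cD.
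$$
As $\langle\widehat H,\widehat H\rangle=\langle H,H\rangle-\psi_\cD/r$, the terms in $\psi_\cD$ cancel. We conclude as in Theorem \ref{main}.
\end{proof}

\section{Comparison with Earlier Results}

We return to $g=k(d-1)$. Put $c=d-|E|-2r_0$, where $r_0$ is the remainder of $(j+d-|E|)/2$ modulo $d-1$. Comparing Theorem \ref{main} with \cite[Theorem 8.3]{GK}, we find that the coefficient of $\Sigma$ in $\mathfrak m_{\rm st}$ exceeds $\sigma_\Sigma$ by
\begin{equation}\label{excess}
m\left(\wt(\Gamma)+\frac{c^2-j(j-2d+2)}{8(d-1)}-\frac{|c|}4\right).
\end{equation}

First take $j=2$. On these divisors $\mathfrak m_{\rm st}$ reproduces the class found by Patel, and it is shown in \cite[Section 13]{GK} that this class can be too large. Here $|c|=2$, so the excess \eqref{excess} is $m\wt(\Gamma)$. All components over $P_1$ are rational. If the curve over $P_2$ is connected, the excess is therefore $0$ by Corollary \ref{connected}. Otherwise we are in the case of Proposition \ref{bridge}, with $c_1+c_2=k$, and the excess is exactly
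$$
p(p+1),\qquad p=\max(k,c_1,c_2).
$$

Next take $d=3$, with the boundary divisors named as in \cite{DP}. For $\Delta_1,\Delta_2,\Delta_3$ we put the curve of genus $g_1$ over $P_1$. In the other cases we put the hyperelliptic curve of genus $g_2$ there, with $g_2\ge k$ for $\Delta_6$ and $g_2=g$ for $H$. Proposition \ref{star} gives the following values.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}
\hline
\text{divisor}&j&\wt(\Gamma)&\text{excess}\\ \hline
\Delta_1&2g_1+4&\lfloor(g_1+1)^2/4\rfloor&0\\
\Delta_2&2g_1+3&g_1(g_1+1)/4&0\\
\Delta_3,\ g_1\text{ even}&2g_1+2&g_1^2/4&0\\
\Delta_3,\ g_1\text{ odd}&2g_1+2&g_1^2/4+1/12&1\\
\Delta_4,\ \Delta_6,\ H&2g_2+2&g_2(g_2+1)/2&\lfloor(g_2+1)^2/4\rfloor\\
\Delta_5&2g_2+1&g_2^2/2&g_2(g_2+1)/2\\ \hline
\end{array}
$$
The last column agrees with Table 2 of \cite{GK}, which lists the differences between $\mathfrak m_{\rm st}$ and the class that Deopurkar and Patel obtained from test curves. So for $d=3$ Theorem \ref{main} recovers their result.

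\end{document}
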